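# Limiting Distribution of Chromatic Roots in Dense Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári, Frenkel, Hladký and Hubai conjectured that the chromatic roots of a convergent sequence of dense graphs, divided by the number of vertices, have a limiting distribution. We prove this for every quasirandom sequence, and for every sequence whose limit lies in a dense $G_\delta$ set of graphons. No randomness or rate of convergence is assumed. For quasirandom sequences and for a dense family of block graphons, the limit is given by a minimax formula and its support has zero area. The proof writes the chromatic polynomial as a contour integral in which the individual graph enters only through a subexponential factor. Analytic continuation along a curve of saddle points shows that this factor cannot cancel the dominant term. We do not prove the conjecture for every graphon.

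## 1. Introduction

**Motivation.** The chromatic polynomial $P_G(q)$ counts the proper $q$-colorings of a graph $G$. Its complex roots are the partition function zeros of the antiferromagnetic Potts model at zero temperature. If $G$ has $n$ vertices, the roots $q_1,\dots,q_n$ satisfy $|q_j|\le 8n$ by a theorem of Sokal [16]. Hence

$$\nu_G=\frac1n\sum_{j=1}^n\delta_{q_j/n}$$

is a probability measure on a fixed disc. We write $G_n\to W$ if the graphs $G_n$ grow and converge to the graphon $W$ in the cut distance $\delta_\square$ [10]. We index graphs by their number of vertices; nothing changes if some orders are skipped or repeated.

Csikvári, Frenkel, Hladký and Hubai [6] proved that the holomorphic moments $\int t^m\,d\nu_{G_n}(t)$ converge whenever $G_n\to W$. They conjectured that the measures themselves converge, and they raised in particular the case of the random graph $G(n,p)$. Holomorphic moments cannot decide this, since they do not distinguish the uniform measure on a circle from a point mass at its center. For sparse graphs this loss of information is real [1]. A path has chromatic polynomial $q(q-1)^{n-1}$, and adding one edge to form a cycle moves all but one of the roots to the circle $|q-1|=1$.

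We call a graphon $W$ *root-stable* if there is a measure $\nu_W$ such that $\nu_{G_n}\to\nu_W$ weakly for every sequence $G_n\to W$. The conjecture asserts that all graphons are root-stable.

**A Family of Contour Integrals.** A *block graphon* is obtained by cutting $[0,1]$ into $k$ intervals of lengths $\alpha_1,\dots,\alpha_k>0$ and giving $W$ a constant value $W_{ij}$ on each product of two intervals. Put $\theta_{ij}=1-W_{ij}$ and, with $0^0=1$, define the entire function

$$F(y)=\sum_{a\in\mathbb N^k}\frac{y^a}{a!}\prod_i\theta_{ii}^{\binom{a_i}{2}}\prod_{i<j}\theta_{ij}^{a_ia_j}=1+\sum_i y_i+O(|y|^2).\tag{1.1}$$

The two products give the probability that a set with $a_i$ vertices in block $i$ is independent. Let

$$M=\{y\in(\mathbb C^*)^k:F(y)\ne0\},\qquad \widetilde M=\{(y,z)\in M\times\mathbb C:e^z=F(y)\}.$$

Let $T\subset\widetilde M$ be a small torus $|y_1|=\dots=|y_k|=\varepsilon$, on which $z$ is the principal logarithm of $F$. For $x\in\mathbb C$, define a height function on $\widetilde M$ and its minimax level by

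$$h_x(y,z)=\operatorname{Re}(xz)-\sum_i\alpha_i\log|y_i|,\qquad U(x)=\kappa+\inf_{\Gamma}\max_{\Gamma}h_x .\tag{1.2}$$

Here $\kappa=\sum_i\alpha_i\log\alpha_i-1$, and $\Gamma$ ranges over the compact cycles homologous to $T$ in $\widetilde M$. We will identify $U$ with the logarithmic potential of the limit in the following two settings.

**Example 1.** If $W\equiv p$, then $k=1$ and $F(y)=\sum_a(1-p)^{\binom a2}y^a/a!$ is the deformed exponential function.

**Example 2.** If $W_{ii}=1$ for all $i$, then $F$ is a polynomial. For two blocks, $F=1+y_1+y_2+\theta_{12}y_1y_2$. Graphons of this kind are dense in the space of all graphons.

**Related Literature.** Convergence of holomorphic moments was proved for graphs of bounded degree by Abért and Hubai [1], and extended to other graph polynomials by Csikvári and Frenkel [5]. Its dense version [6] is the closest earlier work. Chromatic roots of $G(n,p)$ were studied numerically in [17], but we know of no published proof that their distribution converges.

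For recursively defined families, limits of roots are governed by the competition between finitely many exponential terms [3]. General graph sequences satisfy no such recursion. We instead use saddle points and Morse theory, as in multivariate coefficient asymptotics [2, 13]. Our control of critical points at infinity by logarithmic residues follows Huh [9]. The generating identity that starts the proof is classical; see [15].

**Our Contributions.** First, every constant graphon is root-stable. Thus all quasirandom sequences of a given density have the same limiting root distribution.

Second, the graphons of Example 2 are root-stable for almost all block lengths. It follows that the conjecture holds for a generic graphon in the sense of Baire category.

The main difficulty is a lower bound on $|P_{G_n}|$ at complex points, because convergence of $G_n$ leaves $o(n^2)$ edges uncontrolled. We attach an amplitude to each saddle point and show that if one amplitude is exponentially small, then all of them are. This is impossible because $P_{G_n}$ is monic and has no large roots.

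Section 2 treats quasirandom graphs, Section 3 treats other limits, and Section 4 describes what remains unproved. The proofs are in Appendices A and B.

## 2. Motivating Example: Quasirandom Graphs

A sequence is *quasirandom* with density $p$ if it converges to the constant graphon $p$ [4]. Let $F$ and $U$ be as in Example 1 and (1.2).

**Theorem 2.1.** *For each $p\in[0,1]$ there is a probability measure $\nu_p$ such that $\nu_{G_n}\to\nu_p$ weakly for every quasirandom sequence of density $p$. It is characterized by*

$$\int\log|x-t|\,d\nu_p(t)=U(x)\quad\text{for almost every }x\in\mathbb C,$$

*and its support has zero area. For almost every $x$,*

$$\int\frac{d\nu_p(t)}{x-t}=z,\tag{2.1}$$

*where $(y,z)\in\widetilde M$ is the unique solution of $xyF'(y)=F(y)$ with $\kappa+h_x(y,z)=U(x)$.*

The theorem applies almost surely to $G(n,p)$, and to deterministic sequences such as the Paley graphs. It also shows that changing $o(n^2)$ edges of a quasirandom graph has no effect on the limit. The phenomenon seen for paths and cycles therefore does not occur here.

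**Remark 2.1.** For large $|x|$, the relevant solution in (2.1) is $y=x^{-1}+px^{-2}+\cdots$. This gives $z=x^{-1}+(p/2)x^{-2}+\cdots$, in agreement with the fact that the roots sum to the number of edges. For $p=1$ we get $z=\log\{x/(x-1)\}$. This is the Cauchy transform of the uniform law on $[0,1]$, as expected for complete graphs.

## 3. Other Dense Graph Limits

### 3.1. Block Graphons

One half of the minimax formula holds for every block graphon.

**Proposition 3.1.** *Let $W$ be a block graphon and $G_n\to W$. Every subsequential limit $\nu$ of $\nu_{G_n}$ satisfies $\int\log|x-t|\,d\nu(t)\le U(x)$ for all $x$.*

For the reverse inequality we use the following assumption.

**Condition 3.1** (Complete diagonal). The symmetric matrix $(W_{ij})\in[0,1]^{k\times k}$ has $k\ge2$ and $W_{ii}=1$ for all $i$.

**Theorem 3.1.** *Fix a matrix satisfying Condition 3.1. For Lebesgue-almost every vector $\alpha$ of block lengths, the resulting graphon $W$ is root-stable. The logarithmic potential of $\nu_W$ equals $U$ almost everywhere, and the support of $\nu_W$ has zero area.*

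The exceptional set of lengths depends only on the matrix, and not on the graph sequence.

### 3.2. Generic Graphons

Graphons, identified when their cut distance is zero, form a compact metric space [10, Theorem 9.23].

**Theorem 3.2.** *The root-stable graphons form a dense $G_\delta$ subset of this space. On this subset, $W\mapsto\nu_W$ is continuous for the weak topology.*

Thus the graphons at which the conjecture could fail form a meager set, and this set contains no constant graphon.

## 4. Discussion

Our results leave three questions unanswered. First, we do not treat all block lengths in Theorem 3.1. The proof needs a connected curve of saddle points and distinct critical heights, and a symmetry that permutes the blocks can tie two heights. Second, without Condition 3.1 the function $F$ is transcendental. For $k\ge2$ we then have no control of critical points at infinity, and we obtain only Proposition 3.1. Third, the analytic continuation argument gives no rate of convergence.

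## Appendix A. Proofs of the Main Results

### A.1. Notation and Standard Facts

Let $W$ be a block graphon and $G_n\to W$. Write $V$ for the vertex set of $G_n$. By [10, Theorem 11.59], there are partitions $V=V_1\cup\dots\cup V_k$ with $n_i=|V_i|=\alpha_in+o(n)$ and

$$\max_{S,S'\subset V}\Big|\sum_{u\in S,\ v\in S',\ u\ne v}(A_{uv}-\theta_{uv})\Big|=\delta_nn^2,\qquad\delta_n\to0.\tag{A.1}$$

Here $A_{uv}$ indicates that $u$ and $v$ are not adjacent, and $\theta_{uv}=\theta_{ij}$ for $u\in V_i$, $v\in V_j$. Put $\mathbf n=(n_1,\dots,n_k)$, so that $\mathbf n!=n^ne^{n\kappa+o(n)}$. The potential of $\nu_{G_n}$ is

$$u_n(x)=n^{-1}\log|P_{G_n}(nx)/n^n|.$$

Fix a subsequence along which $\nu_{G_n}\to\nu$, and let $u$ be the potential of $\nu$. All limits below are taken along this subsequence. We use two standard facts from potential theory [14].

- **(P1)** The function $u$ is subharmonic and finite almost everywhere, and $u_n\to u$ in $L^1_{\rm loc}$. Consequently, if $v$ is continuous on an open set and $u_n\le v+o(1)$ locally uniformly there, then $u\le v$ on that set.
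- **(P2)** If $x_n\to x$, then $\limsup u_n(x_n)\le u(x)$.

Chains are smooth singular chains with integer coefficients. We write $\omega=\bigwedge_i dy_i/(2\pi\mathrm i\,y_i)$.

### A.2. Proof of Proposition 3.1

The following lemma confines the dependence on the graph to one factor.

**Lemma A.1.** *There are holomorphic functions $R_n$ on $M\times\mathbb C$ such that*

$$P_{G_n}(nx)=\mathbf n!\int_Te^{nxz}\,y^{-\mathbf n}R_n(y,x)\,\omega,\tag{A.2}$$

*and $|R_n|\le e^{o(n)}$ uniformly on each compact set.*

*Proof.* See Section B.1.

The integrand in (A.2) is a holomorphic form of top degree on $\widetilde M$, so it is closed. We may therefore replace $T$ by any homologous cycle $\Gamma$. This gives $u_n(x)\le\kappa+\max_\Gamma h_x+o(1)$, locally uniformly in $x$. By (P1), $u(x)\le\kappa+\max_\Gamma h_x$ for all $x$. Taking the infimum over $\Gamma$ proves the proposition. In particular, $U>-\infty$ almost everywhere. ∎

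### A.3. Proof of Theorems 2.1 and 3.1

*Critical points.* Let $\psi_i=y_i\partial_iF/F$ and $\psi=(\psi_1,\dots,\psi_k)$. Locally, $h_x$ is the real part of $\phi_x=xz-\sum_i\alpha_i\log y_i$, and

$$d\phi_x=\sum_i(x\psi_i-\alpha_i)\,dy_i/y_i .$$

So $(y,z)$ is critical exactly when $x\psi(y)=\alpha$. It is nondegenerate exactly when the Jacobian $\det\psi'(y)$ is nonzero. Since $\psi_i=y_i\{1+O(|y|)\}$, the map $\psi$ is biholomorphic near $0$. Define

$$\Sigma_\alpha=\{y\in M:\psi(y)\in\mathbb C^*\alpha\},\qquad\mathcal C=\{y\in\Sigma_\alpha:\det\psi'(y)\ne0\}.$$

The parameter $x$ is a local coordinate on $\mathcal C$. Call $x$ *regular* if the critical points of $h_x$ on $\widetilde M$ are nondegenerate and have pairwise distinct heights.

**Lemma A.2.** *Suppose that $k=1$, or that Condition 3.1 holds and $\alpha$ lies outside a null set. Then $\mathcal C$ is a connected Riemann surface, and almost every $x$ is regular.*

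*Proof.* See Section B.2.

From now on we assume these conclusions. Under Condition 3.1 we also assume that $\alpha_1,\dots,\alpha_k$ are linearly independent over $\mathbb Q$, which excludes another null set.

*Amplitudes.* Let $y_0\in\mathcal C$ have parameter $x_0$. For $x$ near $x_0$, let $y(x)\in\mathcal C$ be the nearby point with parameter $x$. For $y$ near $y_0$, put

$$\Phi_x(y)=x\log\frac{F(y)}{F(y(x))}-\sum_i\alpha_i\log\frac{y_i}{y_i(x)}.$$

The holomorphic Morse lemma gives coordinates $\zeta\in\mathbb C^k$, $|\zeta|<2\delta$, centered at $y(x)$, in which $\Phi_x=-\sum_i\zeta_i^2$. They depend holomorphically on $x$ in a neighborhood of a closed disc $B$ centered at $x_0$. We call such a choice a *chart*. Let $\Delta_x$ be the real disc $\{\zeta\in\mathbb R^k:|\zeta|\le\delta\}$, and define

$$a_n(x)=\int_{\Delta_x}g_n\,\omega,\qquad g_n=\Big\{\frac{F(y)}{F(y(x))}\Big\}^{nx}\,\frac{y(x)^{\mathbf n}}{y^{\mathbf n}}\,R_n(y,x).$$

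By Lemma A.1, $|g_n|\le\exp\{n\operatorname{Re}\Phi_x+o(n)\}$. Hence $a_n$ is holomorphic and $|a_n|\le e^{o(n)}$ on $B$. Call $y_0$ *negligible* if there is $c>0$ such that $|a_n|\le e^{-cn}$ on a fixed neighborhood of $x_0$ for all large $n$.

Let $\sigma=(y_0,z_0)\in\widetilde M$, and lift $\Delta_{x_0}$ through $\sigma$. We say that $\sigma$ *carries $T$ with multiplicity $N$* if $T$ is homologous to $N\Delta_{x_0}+\Gamma'$ for some chain $\Gamma'$ in $\{h_{x_0}<h_{x_0}(\sigma)\}$. We write $\sigma(x)=(y(x),z(x))$ for the continuation of $\sigma$.

**Lemma A.3.** *(i) If $\sigma$ carries $T$ with multiplicity $N$, then for some $c>0$, uniformly for $x$ near $x_0$,*

$$P_{G_n}(nx)=\mathbf n!\,e^{nxz(x)}y(x)^{-\mathbf n}\{Na_n(x)+O(e^{-cn})\}.\tag{A.3}$$

*(ii) Negligibility does not depend on the chart. Either every point of $\mathcal C$ is negligible or none is.*

*Proof.* See Section B.3.

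The next two lemmas supply critical points that carry $T$.

**Lemma A.4.** *For all large $|x|$ there is a nondegenerate critical point $\sigma_\infty(x)$, holomorphic in $x$, that carries $T$ with some multiplicity. Moreover, $\kappa+h_x(\sigma_\infty(x))-\log|x|\to0$ as $x\to\infty$.*

*Proof.* See Section B.4.

**Lemma A.5.** *Let $x_0\notin\mathbb R$ be regular, with $U(x_0)>-\infty$. Then some critical point of $h_{x_0}$ carries $T$ with nonzero multiplicity.*

*Proof.* See Section B.5.

*Step I: no point is negligible.* The function $v_\infty(x)=\kappa+h_x(\sigma_\infty(x))$ is harmonic for large $|x|$. Lemma A.4 gives $U\le v_\infty$, so $u\le v_\infty$ by Proposition 3.1. Outside the support of $\nu$, the function $u$ is harmonic, and $u(x)-\log|x|\to0$ at infinity. Thus $v_\infty-u$ extends to a nonnegative harmonic function near $\infty$ that vanishes at $\infty$. By the minimum principle it vanishes identically.

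If the point of $\mathcal C$ below $\sigma_\infty(x)$ were negligible, then (A.3) and (P1) would give $u(x)<v_\infty(x)$. So that point is not negligible. By Lemma A.3(ii), no point is.

*Step II: identification of the limit.* Almost every $x_0$ satisfies the hypotheses of Lemma A.5. Take the point $\sigma$ and the multiplicity $N\neq0$ given there, and put $v(x)=\kappa+h_x(\sigma(x))$. This function is harmonic near $x_0$. By (A.3) and (P1), $u\le v$ near $x_0$.

Suppose that $u(x_0)<v(x_0)$. By (P2), there is $c'>0$ such that $u_n\le v-c'$ on a neighborhood of $x_0$ for all large $n$. Since $N\ne0$, formula (A.3) shows that $a_n$ is exponentially small on a neighborhood of $x_0$. This contradicts Step I.

Hence $u(x_0)=v(x_0)$, and the maximum principle gives $u=v$ near $x_0$. Because $\sigma$ carries $T$, we also have $u(x_0)\le U(x_0)\le v(x_0)$. Therefore $u=U$ almost everywhere.

A measure is determined by its potential almost everywhere, and $U$ depends only on $W$. So all subsequential limits coincide, and by compactness $\nu_{G_n}$ converges. The potential is harmonic near almost every point, so the support of the limit has zero area.

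Finally, $\sigma(x)$ is critical, so only the explicit dependence on $x$ contributes to the derivative of $v$. Thus $2\partial_xv=z(x)$, which gives (2.1). The uniqueness stated there follows from regularity. ∎

### A.4. Proof of Theorem 3.2

Metrize weak convergence of probability measures on the disc $|t|\le8$, and define

$$\operatorname{osc}(W)=\inf_{\varepsilon>0}\operatorname{diam}\{\nu_G:\delta_\square(G,W)<\varepsilon,\ |V(G)|>1/\varepsilon\}.$$

A graphon is root-stable exactly when $\operatorname{osc}(W)=0$. By the triangle inequality, each set $\{\operatorname{osc}<1/m\}$ is open. So the root-stable graphons form a $G_\delta$ set. If $W'$ is root-stable and $\delta_\square(W,W')<\varepsilon$, then $\nu_{W'}$ lies in the closure of the displayed set of measures. This proves continuity.

For density, approximate a given graphon in $L^1$ by a block graphon. Subdivide its intervals until the diagonal blocks have small total area, and replace their values by $1$. Then perturb the lengths so that Theorem 3.1 applies. Each step can be made arbitrarily small in $L^1$, and hence in cut distance. ∎

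## Appendix B. Auxiliary Lemmas

### B.1. Proof of Lemma A.1

Introduce variables $t_v$ for $v\in V$, and write $t^S=\prod_{v\in S}t_v$. Let $I(t)$ be the sum of $t^S$ over the independent sets $S$ of $G_n$. Then

$$P_{G_n}(q)=[t^V]\,I(t)^q.$$

For positive integers $q$, both sides count ordered partitions of $V$ into $q$ possibly empty independent sets. Both sides are polynomials in $q$, so the identity holds for all complex $q$.

Put $y_i(t)=\sum_{v\in V_i}t_v$ and

$$D(t)=\sum_{S\subset V}\Big(\prod_{\{u,v\}\subset S}A_{uv}-\prod_{\{u,v\}\subset S}\theta_{uv}\Big)t^S.$$

By (1.1), $I\equiv F(y(t))+D$ modulo the squares $t_v^2$. Hence

$$P_{G_n}(q)=\sum_j\binom qj[t^V]\,D^jF(y(t))^{q-j}.$$

Let $b(S)=(|S\cap V_i|)_{i\le k}$. For any power series $f$ in $y$,

$$[t^{V\setminus S}]f(y(t))=(\mathbf n-b(S))!\,[y^{\mathbf n-b(S)}]f.$$

Cauchy's formula now gives (A.2), with

$$R_n(y,x)=\sum_{S\subset V}\frac{(\mathbf n-b(S))!}{\mathbf n!}\,y^{b(S)}\sum_{j\le|S|}\binom{nx}{j}F(y)^{-j}\,[t^S]D^j.$$

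To bound this sum, fix $C\ge1$ and suppose that $|x|$, $|y_i|$ and $|F(y)|^{-1}$ are at most $C$. Put $r=ekC$. For $s\ge1$, let $\eta_s$ be the maximum of $|D(t)|$ over vectors $t$ with at most $s$ nonzero entries, each of modulus at most $r/s$. Cauchy's estimate gives

$$|[t^S]D^j|\le(s/r)^s\eta_s^j\qquad\text{when }|S|=s.$$

There are $\prod_i\binom{n_i}{b_i}$ sets with $b(S)=b$. Moreover,

$$(s/r)^s\sum_{|b|=s}\frac{C^s}{b!}=\frac{(skC/r)^s}{s!}\le1.$$

It follows that

$$|R_n|\le1+\sum_{s=1}^n\sum_{j\le s}\Big|\binom{nx}{j}\Big|(C\eta_s)^j.\tag{B.1}$$

We need two bounds on $\eta_s$. The coefficients of $D$ have modulus at most $1$, so $\eta_s\le e^r$.

For the second bound, write the degree $a$ part of $D$ as $1/a!$ times a sum over ordered tuples of distinct vertices. Replace the $\binom a2$ factors $A_{uv}$ by $\theta_{uv}$ one at a time. In each resulting term, fix the other $a-2$ vertices. What remains is a sum $\sum_{u\ne v}(A_{uv}-\theta_{uv})f(u)g(v)$ with $|f|,|g|\le r/s$. Split the complex functions $f$ and $g$ into four nonnegative parts each. By (A.1), the sum is at most $16\delta_nn^2(r/s)^2$ in modulus. Therefore

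$$\eta_s\le\sum_{a\ge2}\frac{1}{a!}\binom a2r^{a}\cdot16\delta_n(n/s)^2=8r^2e^r\delta_n(n/s)^2.$$

Fix $0<\varepsilon<1$. Comparison with the series of $(1-\varepsilon)^{-Cn}$ gives $|\binom{nx}{j}|\le\varepsilon^{-j}(1-\varepsilon)^{-Cn}$. We now bound the terms of (B.1) in two ranges.

- If $s\ge\varepsilon n$ and $n$ is large, then $C\eta_s\le\varepsilon$. The term is at most $(1-\varepsilon)^{-Cn}$.
- If $s<\varepsilon n$, then $j<\varepsilon n$. The term is at most $(Ce^r/\varepsilon)^{\varepsilon n}(1-\varepsilon)^{-Cn}$.

There are $O(n^2)$ terms. Letting $n\to\infty$ and then $\varepsilon\to0$ proves $|R_n|\le e^{o(n)}$. ∎

### B.2. Proof of Lemma A.2

*Part I: connectedness.* If $k=1$, then $\Sigma_\alpha$ is the plane with a discrete set removed.

Under Condition 3.1, consider the rational map

$$\gamma=[y_1\partial_1F:\dots:y_k\partial_kF]$$

with values in $\mathbb P^{k-1}$. Blow up the origin of $\mathbb C^k\subset\mathbb P^k$, and let $E\cong\mathbb P^{k-1}$ be the exceptional divisor. Since $\partial_iF(0)=1$, the map $\gamma$ is regular along $E$ and restricts to the identity there. By resolution of indeterminacy [8], it extends to a morphism on a smooth irreducible projective variety $Y$. This variety contains both $E$ and the open set $\{y\in M:\psi(y)\ne0\}$.

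Take the Stein factorization $Y\to Z\to\mathbb P^{k-1}$ [7, III.11.5]. The first map has connected fibers, and the second is finite. The variety $Z$ is irreducible of dimension $k-1$, so $E$ maps onto it. Since $E\to\mathbb P^{k-1}$ is bijective, so is $Z\to\mathbb P^{k-1}$. Thus all fibers of $\gamma$ on $Y$ are connected.

By generic smoothness [7, III.10.7], the fibers over a nonempty Zariski open set are smooth curves. This set contains $[\alpha]$ for almost every positive $\alpha$. For such $\alpha$, the set $\Sigma_\alpha$ is Zariski open in a smooth connected curve.

In both cases $\Sigma_\alpha$ is a connected Riemann surface. It contains points arbitrarily close to $0$, where $\det\psi'\neq0$. So $\Sigma_\alpha\setminus\mathcal C$ is discrete and $\mathcal C$ is connected. Only countably many $x$ have a degenerate critical point.

*Part II: distinct heights.* Let $\alpha$ range over $(0,\infty)^k$. Suppose that two distinct nondegenerate critical points have equal heights for a set of pairs $(x,\alpha)$ of positive measure.

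Countably many local inverses of $\psi:\widetilde M\to\mathbb C^k$ cover all nondegenerate points. Hence there are two local inverses $(y,z)$ and $(y',z')$, nowhere equal, whose heights at $\alpha/x$ agree on a set of positive measure. The heights are real analytic in $(x,\alpha)$, so they agree on an open set.

Differentiate this equality in $x$ and in $\alpha_i$. Both points are critical, so only the explicit dependence in (1.2) contributes. We obtain $z=z'$ and $|y_i|=|y_i'|$ on the open set.

Fix an $\alpha$ occurring in this open set for which $\Sigma_\alpha$ is a connected Riemann surface. Each ratio $y_i'/y_i$ is holomorphic in $x$ and has modulus one, so it is locally a constant $\xi_i$. With coordinatewise multiplication, $\psi(\xi y)=\psi(y)$ on an open subset of $\Sigma_\alpha$. After denominators are cleared, this identity extends to all of $\Sigma_\alpha$. At points near $0$, where $\psi$ is injective, it forces $\xi_i=1$ for all $i$. Thus $(y,z)=(y',z')$, a contradiction.

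So ties occur only for a null set of pairs $(x,\alpha)$. Multiplying $x$ and $\alpha$ by the same positive number multiplies the height function by that number. Fubini's theorem therefore gives the claim for almost every $\alpha$ with $\sum_i\alpha_i=1$. When $k=1$, it gives the claim for $\alpha=1$. ∎

### B.3. Proof of Lemma A.3

We begin with two observations.

First, let $x$ be close to $x_0$, and move $\Delta_{x_0}$ to $\Delta_x$ through the intermediate discs. Their boundaries stay in $\{\operatorname{Re}\Phi_x\le-\delta^2/2\}$. By Stokes' theorem,

$$a_n(x)=\int_{\Delta_{x_0}}g_n\,\omega+O(e^{-cn}).\tag{B.2}$$

Second, in the coordinate ball at $x_0$, the set $\{\operatorname{Re}\Phi_{x_0}<0\}$ is $\{|\operatorname{Re}\zeta|>|\operatorname{Im}\zeta|\}$. Contracting $\operatorname{Im}\zeta$ to zero shows that the $k$-th homology of the ball relative to this set is generated by $\Delta_{x_0}$. This has the following consequence.

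- **(H)** A $k$-chain in the ball with boundary in $\{\operatorname{Re}\Phi_{x_0}<0\}$ is homologous to an integer multiple of $\Delta_{x_0}$ plus a chain in that set.

For (i), deform $T$ to $N\Delta_{x_0}+\Gamma'$ in (A.2). The chain $\Gamma'$ is compact, so its height stays below $h_x(\sigma(x))$ by a fixed amount for $x$ near $x_0$. Lemma A.1 and (B.2) give (A.3).

For (ii), let $a_n$ and $a_n'$ come from two charts at $y_0$. Shrink the disc of the second chart until it lies in the ball of the first. The part removed contributes $O(e^{-cn})$. By (H) and (B.2), $a_n'=N'a_n+O(e^{-cn})$ near $x_0$ for some integer $N'$. Exchanging the two charts shows that negligibility does not depend on the choice.

A chart at $y_0$ also serves as a chart at nearby points, so the negligible set is open. Suppose that $y_0$ lies in its closure. In a chart at $y_0$ we then have $|a_n|\le e^{-cn}$ on some smaller disc inside $B$, and $|a_n|\le e^{o(n)}$ on $B$. The two-constants theorem [14] gives $|a_n|\le e^{-c'n}$ near $x_0$ for some $c'>0$ and all large $n$. Hence the negligible set is also closed. Since $\mathcal C$ is connected, (ii) follows. ∎

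### B.4. Proof of Lemma A.4

For large $|x|$, local inversion of $\psi$ at $0$ gives a nondegenerate solution $y_i(x)=(\alpha_i/x)\{1+O(1/x)\}$ of $x\psi=\alpha$. Let $\sigma_\infty(x)$ be its lift by the principal logarithm. Then

$$h_x(\sigma_\infty(x))=1-\sum_i\alpha_i\log\alpha_i+\log|x|+O(1/|x|),$$

which is the stated asymptotic formula.

The torus $y_i=y_i(x)e^{\mathrm i\tau_i}$ is homologous to $T$. On this torus,

$$h_x-h_x(\sigma_\infty(x))=\sum_i\alpha_i(\cos\tau_i-1)+O(1/|x|),$$

and the error bound also holds for the first two derivatives in $\tau$. The point $\tau=0$ is critical, so for large $|x|$ it is the unique maximum. Applying (H) to a small piece of the torus around $\tau=0$ shows that $\sigma_\infty(x)$ carries $T$. ∎

### B.5. Proof of Lemma A.5

Write $x=x_0$, $h=h_x$ and $L=U(x)-\kappa$.

*Case 1: Condition 3.1.* The map $(y,F)$ embeds $M$ as a closed subvariety of $(\mathbb C^*)^{k+1}$. By [8], there is a smooth projective compactification of $M$ whose boundary is a simple normal crossing divisor with components $\mathcal D_l$. The form $d\phi_x$ has logarithmic poles, and its residue along $\mathcal D_l$ is

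$$x\operatorname{ord}_{\mathcal D_l}F-\sum_i\alpha_i\operatorname{ord}_{\mathcal D_l}y_i.$$

The orders are not all zero. Otherwise $(y,F)$ would have a limit in $(\mathbb C^*)^{k+1}$ at a general point of $\mathcal D_l$, contradicting closedness. Since $x\notin\mathbb R$ and the $\alpha_i$ are rationally independent, every residue is nonzero.

Choose a Hermitian metric on the logarithmic tangent bundle of the compactification. It restricts to a complete metric on $M$. Because the residues are nonzero, $|d\phi_x|$ is bounded below outside a compact subset of $M$. Lift this metric to $\widetilde M$.

Consider a sequence in $\widetilde M$ along which $h$ is bounded and $|\nabla h|\to0$. Its projection to $M$ is relatively compact, so $\operatorname{Re}z$ and the $\log|y_i|$ are bounded. Since $\operatorname{Im}x\ne0$, boundedness of $h$ then bounds $\operatorname{Im}z$. So the sequence is relatively compact, and $h$ satisfies the Palais–Smale condition.

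We use the following facts about a Morse function with this property on a complete manifold [12]. Let $a<b$ be regular values.

- There are finitely many critical points with heights in $[a,b]$.
- If there is none, then $\{h\le b\}$ deformation retracts onto $\{h\le a\}$.
- If there is exactly one, then the relative homology of this pair is generated by its descending disc.

Choose $\varepsilon>0$ so small that $[L-\varepsilon,L+\varepsilon]$ contains no critical value other than possibly $L$. By (1.2), $T$ is homologous to a cycle in $\{h\le L+\varepsilon\}$, but to no cycle in $\{h\le L-\varepsilon\}$. So $L$ is a critical value. By regularity it belongs to a single critical point $\sigma$.

Decrease $\varepsilon$ if necessary so that $\varepsilon<\delta^2$ for a chart at $\sigma$. Then $T$ is homologous to $N\Delta_x+\Gamma'$, with $\Gamma'\subset\{h\le L-\varepsilon\}$. If $N$ were zero, $\Gamma'$ would be a cycle homologous to $T$, which is impossible.

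*Case 2: $k=1$.* Put $\theta=1-p$. We first show that a path in $M$ of finite length for

$$|d\phi_x|=|x\psi(y)-1|\,|dy|/|y|$$

converges to a point of $M$.

Suppose that $0<\theta<1$. Then $F$ has order zero, and its zeros $-\lambda_1>-\lambda_2>\cdots$ are real, negative and simple [11]. Hence $\psi(y)=\sum_jy/(y+\lambda_j)$, and the zeros of $F'$ interlace those of $F$. Since $F'(y)=F(\theta y)$, interlacing gives $\lambda_m/\theta<\lambda_{m+1}$. Summing two geometric series shows that

$$\psi(y)=m+O(1)\quad\text{on the annulus}\quad\theta^{-1/3}\lambda_m\le|y|\le\theta^{-2/3}\lambda_m .$$

If $\theta=1$, then $\psi(y)=y$. If $\theta=0$, then $\psi(y)\to1$ at infinity, and $x\ne1$.

In every case there are disjoint annuli tending to infinity, each of which takes a fixed positive length to cross. So a path of finite length is bounded. The same argument keeps it away from $0$ and from the zeros of $F$, which are simple poles of $d\phi_x$. The zeros of $d\phi_x$ are isolated, so the path converges in $M$. Any lift of it converges in $\widetilde M$.

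Now consider the holomorphic function $w=ye^{-xz}$ on $\widetilde M$. It satisfies $h=-\log|w|$ and $|d\phi_x|=|dw/w|$. Near $y=0$ on the principal sheet, $w$ has a holomorphic inverse $s(w)=(y(w),z(w))$. Let $|w|<\rho$ be the largest disc to which $s$ extends. The image of each circle $|w|=r<\rho$ is homologous to $T$ and has height $-\log r$. Since $L>-\infty$, we have $\rho<\infty$.

The outer half of each radius has an image of finite length, so $s$ has a radial limit in $\widetilde M$ at every boundary point. Where this limit is not critical, $s$ continues analytically across the boundary. By maximality of $\rho$, some radial limit is a critical point $\sigma$, of height $-\log\rho$. By regularity it is the only critical point of that height. Thus $w_*=w(\sigma)$ is the only singular point on the circle.

In a Morse coordinate at $\sigma$ we have $w=w_*e^{\zeta^2}$. So for small $\delta$, the map $s$ extends to the disc $|w|\le\rho e^{\delta^2}$ slit along the outward ray from $w_*$. The two banks of the slit map onto the two halves of $\Delta_x$. The outer circle maps to a chain $\Gamma'$ of height $h(\sigma)-\delta^2$. Therefore $T$ is homologous to $\pm\Delta_x+\Gamma'$. ∎
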